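\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\def\R{\mathbb{R}}
\def\Cc{\mathcal{C}}
\def\Oc{\mathcal{O}}
\def\Ac{\mathcal{A}}
\def\Kc{\mathcal{K}}
\def\Fc{\mathcal{F}}
\def\sgn{\mathrm{sgn}}
\def\BV{\mathrm{BV}}
\def\TV{\mathrm{TV}}
\def\bu{\bar{u}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title{Boundary feedback stabilization of stationary shock waves:\\
a short proof by $L^1$ comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Perrollaz showed that a stationary shock of a convex scalar conservation law can be made
globally exponentially stable in $L^1$ by a saturated feedback at one end of the interval. We
give a short proof of this theorem, with explicit constants. A Lyapunov functional is shown to
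decrease by comparing the solution with three solutions whose boundary data are constant.
\end{abstract}
\tableofcontents

\section{Background and previous results}

We are concerned with the scalar conservation law
\begin{equation}\label{eq:scl}
\partial_t u+\partial_x f(u)=0,\qquad t>0,\quad 0<x<L,
\end{equation}
with a convex flux $f$. Since shocks form in finite time, it is studied in the class of entropy
solutions. On the whole line these are given by a formula of Lax \cite{Lax}, and they form an
$L^1$ contraction semigroup by the work of Kru\v{z}kov \cite{Kruzkov}. On an interval the
boundary values are imposed in the relaxed sense of Bardos, le Roux and N\'ed\'elec \cite{BLN}.
Estimates for $\BV$ data can be found in \cite{CR}.

Boundary stabilization consists in choosing the boundary values as functions of the current
state, so that a given steady state becomes asymptotically stable. The book \cite{BC} covers
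classical solutions. For entropy solutions and constant steady states, see
\cite{Perrollaz2013,Blandin,CEGGP} and the recent paper \cite{BCH}, where the characteristic
speeds are positive. For a steady shock of Burgers' equation, Bastin, Coron, Hayat and Shang
\cite{BCHS} obtain any decay rate with a different feedback, for small piecewise $H^2$
perturbations.

The stabilization of a steady shock for arbitrary $\BV$ initial data is the main theorem of
Perrollaz \cite{P}, whose proof is the only one that we know of. It extends the generalized
characteristics of \cite{Dafermos1977} up to the boundary, isolates a shock curve, and traps
this curve in an observation window. It then derives an equation with a state-dependent delay
for the observed quantity, shows that the delay is continuous, and proves a decay theorem for
such equations. Here we prove the same theorem, for the same feedback, without any of these
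steps. We use no result of \cite{P}. The outside ingredients are the classical facts recalled
in Section~\ref{sec:entropy}.

\section{Discussion of the problem and of the proof}

Take for illustration $f(u)=u^2/2$, with boundary data $1$ on the left and $-1$ on the right.
The step $\bu_p$ that jumps from $1$ to $-1$ at $x=p$ is stationary for every $p$, and the
feedback has to select one position $p=\alpha$. There are two mechanisms, both pointed out in
\cite[Section 2]{P}.
\begin{itemize}
\item With these boundary data, every solution becomes one of the $\bu_p$ within a fixed time.
This goes back to Mascia and Terracina \cite{MT}.
\item With the left datum $1-a$, the step from $1-a$ to $-1$ is an exact solution of speed
$-a/2$. It moves toward $\alpha$ when $a$ has the sign of $p-\alpha$.
\end{itemize}
In closed loop the two act together, and the solution has a complicated structure. The point of
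this paper is that this structure need not be known.

Let $\bu_p$ be the step nearest to the initial state, and let $a$ be the value of the feedback
at $\bu_p$. If the gain is small, the feedback stays close to $a$ during a long time $T$. By
$L^1$ contraction the solution then follows the travelling step, so its distance to
$\bu_\alpha$ drops by about $T|a|$. The price is that the solution is kept away from the family
of stationary steps. But by the first mechanism only the recent values of the control matter
for this, so the price is $O(|a|)$ \emph{uniformly in $T$}. For large $T$ the benefit exceeds
the price, and
\[
\|u-\bu_\alpha\|_{L^1}+3\min_p\|u-\bu_p\|_{L^1}
\]
decreases by a fixed factor over each period $T$. Adding a slow error to a fast one in this way
is modelled on the composite Lyapunov functions of singular perturbation theory
\cite[Chapter 11]{Khalil}.

Section~\ref{sec:main} states the theorem. Section~\ref{sec:entropy} recalls the notion of
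solution and the comparison principle, and Section~\ref{sec:existence} solves the closed loop
system. The first mechanism is proved in Section~\ref{sec:relax} and the decay estimate in
Section~\ref{sec:stab}. The appendix checks that the total variation stays bounded as
$t\to+\infty$, which is part of the definition of a solution in \cite{P}.

\section{Main result}\label{sec:main}

We write $\|\cdot\|$ for the norm of $L^1(0,L)$ and $u(t)$ for $u(t,\cdot)$.

\begin{defi}
The following objects are fixed throughout.
\begin{itemize}
\item A uniformly convex flux $f\in\Cc^2(\R)$, normalized by $\min f=f(0)=0$.
\item Positive numbers $L,\alpha,\delta,m$ with $[\alpha-\delta,\alpha+\delta]\subset(0,L)$.
\item The two roots $u_r<0<u_l$ of $f=m$, and the jump $J:=u_l-u_r$.
\item The stationary shocks
\[
\bu_p(x):=\begin{cases}u_l&\text{if }x<p,\\ u_r&\text{if }x\geq p,\end{cases}
\qquad p\in[0,L].
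\]
They include the constants $\bu_0=u_r$ and $\bu_L=u_l$, and $\|\bu_p-\bu_q\|=J|p-q|$.
\end{itemize}
\end{defi}

\begin{defi}
For $\epsilon,\nu>0$, the feedback of \cite{P} is $\Kc:=\Ac\circ\Oc$, where
\[
\Ac(z):=\epsilon\max\Big(-1,\min\Big(1,\frac z\nu\Big)\Big),\qquad
\Oc(v):=\frac1{2\delta}\int_{\alpha-\delta}^{\alpha+\delta}(v-\bu_\alpha)\,dx .
\]
\end{defi}

The closed loop system is
\begin{equation}\label{eq:closed}
\begin{cases}
\partial_t u+\partial_x f(u)=0,\\
u(t,0)=u_l-\Kc(u(t)),\qquad u(t,L)=u_r,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
in the sense given in Section~\ref{sec:entropy}. We need four positive constants, which depend
only on $f$, $m$ and $L$:
\begin{equation}\label{eq:constants}
\lambda:=f'\Big(\frac{u_l}2\Big),\qquad \Lambda:=f'\Big(\frac{3u_l}2\Big),\qquad
\tau:=\frac{JL}m,\qquad T:=\frac{6(L+2\Lambda\tau)}{\lambda}.
\end{equation}

\begin{theo}\label{thm:main}
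Let $\epsilon,\nu>0$ satisfy
\begin{equation}\label{eq:small}
\epsilon\leq\frac{u_l}2,\qquad \frac\epsilon\nu\leq\frac{\delta L}{5\Lambda^2T^2},
\end{equation}
and put $\mu:=\epsilon/\max(J,2\nu)$. For every $u_0\in\BV(0,L)$, system \eqref{eq:closed} has
exactly one entropy solution $u$. It belongs to $L^\infty([0,+\infty);\BV(0,L))$ and
\begin{equation}\label{eq:decay}
\forall t\geq0,\qquad \|u(t)-\bu_\alpha\|\leq 5\,e^{-\mu t/(2T)}\,\|u_0-\bu_\alpha\|.
\end{equation}
\end{theo}

\begin{rema}
\begin{itemize}
\item This contains \cite[Theorem 1]{P}, which asserts that suitable $\epsilon$ and $\nu$
exist. There $\nu$ is small in the statement and large in the proof. Both cases are covered,
since for any $\nu>0$ condition \eqref{eq:small} holds for all small $\epsilon$. We have not
tried to optimize this condition.
\item Our $u_l$, $u_r$, $\bu_\alpha$ are the $u_l(m)$, $u_r(m)$, $\bu_{\alpha,m}$ of \cite{P}.
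The order $u_r<u_l$ is the admissible one. It is used in the proofs of \cite{P}, although
Definition 1 there prints the opposite inequality.
\item Replacing $u(t,x)$ by $-u(t,L-x)$ and $f(z)$ by $f(-z)$ gives the corresponding result
for a feedback at $x=L$.
\end{itemize}
\end{rema}

From now on \eqref{eq:small} is assumed, and $\kappa:=\epsilon/(2\delta\nu)$ denotes the gain.
By \eqref{eq:constants} we have $T\geq2\tau$ and $\Lambda T\geq L\geq\delta$. Hence
\begin{equation}\label{eq:gain}
\kappa\Lambda^2T^2\leq\frac L{10},\qquad \mu\leq\kappa\delta\leq\kappa\Lambda T\leq\frac1{10}.
\end{equation}

\begin{lemm}\label{lem:feedback}
We have $|\Kc(v)|\leq u_l/2$ and $|\Kc(v)-\Kc(w)|\leq\kappa\|v-w\|$ for $v,w\in L^1(0,L)$. For
$p\in[0,L]$, the number $\Kc(\bu_p)$ has the sign of $p-\alpha$, and
\[
\frac\mu L\,J|p-\alpha|\leq|\Kc(\bu_p)|\leq\kappa J|p-\alpha|.
\]
\end{lemm}
\begin{proof}
The first two bounds follow from the definition of $\Kc$. For the rest, compute
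\[
\Kc(\bu_p)=\sgn(p-\alpha)\,J\min\Big(\frac\epsilon J,\ \frac\epsilon{2\nu},\
\frac{\epsilon}{2\nu}\frac{|p-\alpha|}\delta\Big)
\]
and use $|p-\alpha|\leq L$ and $\delta\leq L$.
\end{proof}

\section{Entropy solutions and comparison}\label{sec:entropy}

A \emph{control} is a measurable function $b$ of time with values in $[u_l/2,3u_l/2]$. It
serves as the left boundary datum. The right datum is always $u_r$.

\begin{defi}
A function $v\in L^\infty_{loc}([0,+\infty);\BV(0,L))$ is a \emph{solution with control $b$}
and initial datum $v_0$ if, for all $k\in\R$ and all nonnegative $\phi\in\Cc^1_c(\R^2)$,
\begin{multline*}
\int_0^{+\infty}\!\!\int_0^L\big(|v-k|\,\partial_t\phi+\sgn(v-k)(f(v)-f(k))\,\partial_x\phi\big)
\,dx\,dt+\int_0^L|v_0-k|\,\phi(0,x)\,dx\\
+\int_0^{+\infty}\sgn(b(t)-k)\big(f(v(t,0^+))-f(k)\big)\phi(t,0)\,dt\\
-\int_0^{+\infty}\sgn(u_r-k)\big(f(v(t,L^-))-f(k)\big)\phi(t,L)\,dt\geq0 .
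\end{multline*}
An \emph{entropy solution of \eqref{eq:closed}} is a solution $u$ with initial datum $u_0$ and
control $u_l-\Kc(u(t))$.
\end{defi}

This is the definition of \cite{BLN}. We use it in its standard equivalent form, which also
makes sense on any time interval: $v$ is continuous in time with values in $L^1(0,L)$, takes
its initial value, satisfies Kru\v{z}kov's inequalities
\begin{equation}\label{eq:entropy}
\partial_t|v-k|+\partial_x\big[\sgn(v-k)(f(v)-f(k))\big]\leq0,\qquad k\in\R,
\end{equation}
in the interior, and its traces satisfy the boundary conditions of \cite{BLN}. As $f$ is
convex and $u_r<0<b$, these conditions say that for almost every $t$
\begin{align}
v(t,0^+)&=b(t)&&\text{or}&&v(t,0^+)<0\ \text{ and }\ f(v(t,0^+))\geq f(b(t)),\label{eq:left}\\
v(t,L^-)&=u_r&&\text{or}&&v(t,L^-)>0\ \text{ and }\ f(v(t,L^-))\geq m.\label{eq:right}
\end{align}
In particular every $\bu_p$, including $\bu_0$ and $\bu_L$, is a solution with control $u_l$.

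We rely on three classical results.

\begin{theo}\label{thm:classical}
\begin{enumerate}
\item[(a)] \textup{(\cite{BLN}; in this form \cite[Proposition 3.3]{CR}.)} For
$v_0\in\BV(0,L)$ and a Lipschitz control $b$, there is a solution $v$ such that
\begin{gather}
|v|\leq N(v_0):=\max\big(\|v_0\|_{L^\infty},\,3u_l/2,\,|u_r|\big),\label{eq:max}\\
\TV(v(t))\leq\TV(v_0)+|b(0)-v_0(0^+)|+|u_r-v_0(L^-)|+\TV(b;[0,t]).\label{eq:tv}
\end{gather}
\item[(b)] \textup{(\cite{Kruzkov}.)} If two bounded functions $v,w$ satisfy
\eqref{eq:entropy} in an open set, then in that set
$\partial_t|v-w|+\partial_x[\sgn(v-w)(f(v)-f(w))]\leq0$.
\item[(c)] \textup{(\cite{Lax}; \cite[Section 11.4]{Dafermos2016}.)} If $v$ is the bounded
entropy solution on the whole line with initial datum $U'$, where $U$ is Lipschitz, then
$v(t)=\partial_xH_tU$ for $t>0$, where
\[
H_tU(x):=\inf_{y\in\R}\Big\{U(y)+tf^*\Big(\frac{x-y}t\Big)\Big\},\qquad
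f^*(q):=\sup_{z\in\R}\,(qz-f(z)).
\]
\end{enumerate}
\end{theo}

The comparison principle below is also well known, see \cite{MT} and
\cite[Proposition 3.2]{CR}. We include the proof, because it matters that the constant does not
depend on the size of the solutions.

\begin{prop}\label{prop:comparison}
Let $v,w$ be solutions with controls $b,c$ on a time interval $[s,t]$. Then
\begin{equation}\label{eq:comparison}
\|v(t)-w(t)\|\leq\|v(s)-w(s)\|+\Lambda\int_s^t|b-c|.
\end{equation}
Moreover, if $v(s)\leq w(s)$ and $b\leq c$, then $v(t)\leq w(t)$.
\end{prop}
\begin{proof}
Let $Q(y,z):=f(y)-f(z)$ if $y>z$, and $Q(y,z):=0$ otherwise. Adding the conservation law for
$v-w$ to Theorem~\ref{thm:classical}(b) gives $\partial_t(v-w)^++\partial_xQ(v,w)\leq0$.
\begin{itemize}
\item Let $y,z$ be the traces of $v,w$ at $x=0$. If $y<0$, then $Q(y,z)\leq0$ because $f$
decreases on $\R^-$. Otherwise \eqref{eq:left} gives $y=b$ and $f(z)\geq f(c)$. In both cases
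\begin{equation}\label{eq:influx}
Q(y,z)\leq(f(b)-f(c))^+\leq\Lambda(b-c)^+.
\end{equation}
\item Let $y,z$ be the traces at $x=L$. If $z>0$, then $Q(y,z)\geq0$ because $f$ increases on
$\R^+$. Otherwise \eqref{eq:right} gives $f(z)=m\leq f(y)$, and again $Q(y,z)\geq0$.
\end{itemize}
Integration over $(s,t)\times(0,L)$ now yields
\[
\|(v(t)-w(t))^+\|\leq\|(v(s)-w(s))^+\|+\Lambda\int_s^t(b-c)^+ .
\]
This proves the second claim. For the first, exchange $v$ and $w$ and add.
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}

As in \cite{P}, the solution is obtained from a fixed point. The contraction principle is
enough for this.

\begin{prop}\label{prop:wp}
For every $u_0\in\BV(0,L)$, system \eqref{eq:closed} has exactly one entropy solution. Any two
entropy solutions $u,\tilde u$ satisfy
\begin{equation}\label{eq:gronwall}
\|u(t)-\tilde u(t)\|\leq e^{\kappa\Lambda(t-s)}\|u(s)-\tilde u(s)\|,\qquad 0\leq s\leq t.
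\end{equation}
\end{prop}
\begin{proof}
Estimate \eqref{eq:gronwall}, and with it uniqueness, follows from \eqref{eq:comparison},
Lemma~\ref{lem:feedback} and Gronwall's lemma.

Put $\ell:=\kappa\max\{f(z):|z|\leq N(u_0)\}$. The set $X$ of $\ell$-Lipschitz controls is
complete for the distance $\sup_{t\geq0}e^{-2\kappa\Lambda t}|b(t)-c(t)|$. For $b\in X$, let $v$
be the solution with control $b$ and initial datum $u_0$, and define the control
$\Fc b(t):=u_l-\Kc(v(t))$. The conservation law gives, in the sense of distributions,
\begin{equation}\label{eq:balance}
\frac d{dt}\Oc(v(t))=\frac{f(v(t,(\alpha-\delta)^-))-f(v(t,(\alpha+\delta)^-))}{2\delta}.
\end{equation}
By \eqref{eq:max} and $f\geq0$, it follows that $\Fc b\in X$. By \eqref{eq:comparison},
$|\Fc b(t)-\Fc c(t)|\leq\kappa\Lambda\int_0^t|b-c|$, so $\Fc$ is a contraction of ratio $1/2$
on $X$. Its fixed point gives a solution of \eqref{eq:closed}.
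\end{proof}

\section{Relaxation to a shock without feedback}\label{sec:relax}

That a single shock emerges in finite time is known, see \cite{MT} on an interval and
\cite{Liu,SD} on the line. Lax's formula is used for this purpose in \cite{WZ}. We give a
direct proof of the version that we need, in which the time does not depend on the initial
datum.

\begin{prop}\label{prop:relax}
Let $v$ be a solution with control $b$ and initial datum $v_0\in\BV(0,L)$. Then $v(t)\geq u_r$
for $t\geq\tau$. If $b\equiv u_l$, then $v(2\tau)=\bu_p$ for some $p\in[0,L]$.
\end{prop}
\begin{proof}
\begin{itemize}
\item \emph{Values outside $[u_r,u_l]$ disappear.} With $N:=N(v_0)$ and $g:=(f')^{-1}$,
consider the centred rarefaction waves
\[
w^-:=\max\Big(-N,\min\Big(u_r,g\Big(\frac{x-L}t\Big)\Big)\Big),\qquad
w^+:=\min\Big(N,\max\Big(u_l,g\Big(\frac xt\Big)\Big)\Big).
\]
Their initial data on $(0,L)$ are $-N$ and $N$. By \eqref{eq:left} and \eqref{eq:right}, they
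are solutions with controls $u_l/2$ and $u_l$ respectively. Convexity gives
$f'(u_l)\geq m/u_l\geq L/\tau$, and likewise $f'(u_r)\leq-L/\tau$. So $w^-(t)=u_r$ and
$w^+(t)=u_l$ on $(0,L)$ for $t\geq\tau$. For these times Proposition~\ref{prop:comparison}
gives $v(t)\geq u_r$, and also $v(t)\leq u_l$ if $b\equiv u_l$.

\item \emph{Passage to the whole line.} Suppose now $b\equiv u_l$. For $t\geq\tau$, extend $v$
by $u_l$ on $x<0$ and by $u_r$ on $x>L$. Since $u_r\leq v\leq u_l$, conditions \eqref{eq:left}
and \eqref{eq:right} force both traces of $v$ into $\{u_l,u_r\}$. At $x=0$ and at $x=L$ the
extension therefore has either no jump, or the admissible stationary jump from $u_l$ to $u_r$.
So it is an entropy solution on the whole line, and
\[
v(2\tau)=\partial_xH_\tau U,\qquad\text{where }U(y):=\int_0^yv(\tau,x)\,dx .
\]

\item \emph{Computation of $H_\tau U$.} Define $p\in[0,L]$ by $U(L)=u_rL+Jp$, and let
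\[
W(y):=\min(u_ly,\ u_ry+Jp).
\]
Since $u_r\leq U'\leq u_l$, we have $U\leq W$, with equality outside $[0,L]$. The operator
$H_\tau$ commutes with minima, and it subtracts $\tau f(z)$ from an affine function of slope
$z$. Hence
\[
H_\tau U\leq H_\tau W=W-m\tau .
\]
For $x\in[0,L]$ equality holds, because each $y$ contributes at least $W(x)-m\tau$ to the
infimum defining $H_\tau U(x)$. For $y\notin[0,L]$ this follows from $U(y)=W(y)$. For
$y\in[0,L]$ it follows from $f^*\geq-f(0)=0$ and
\[
U(y)\geq u_rL=u_lL-m\tau\geq W(x)-m\tau .
\]
Thus $v(2\tau)=W'=\bu_p$ on $(0,L)$.\qedhere
\end{itemize}
\end{proof}

\section{Exponential stabilization}\label{sec:stab}

For $v\in L^1(0,L)$ we set
\[
D(v):=\|v-\bu_\alpha\|,\qquad R(v):=\min_{p\in[0,L]}\|v-\bu_p\|,\qquad V(v):=D(v)+3R(v).
\]
Note that $D\leq V\leq4D$.

\begin{prop}\label{prop:lyapunov}
Every entropy solution of \eqref{eq:closed} satisfies $V(u(T))\leq(1-\mu/2)\,V(u_0)$.
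\end{prop}
\begin{proof}
Choose $p\in[0,L]$ with $\|u_0-\bu_p\|=R(u_0)$, and put
\[
r:=R(u_0),\qquad d:=J|p-\alpha|,\qquad a:=\Kc(\bu_p),\qquad
E:=\Lambda\int_0^T|\Kc(u(t))-a|\,dt .
\]
The triangle inequality gives $|D(u_0)-d|\leq r$. We apply \eqref{eq:comparison} three times.
\begin{itemize}
\item \emph{Comparison with the stationary shock $\bu_p$.} For $t\in[0,T]$,
\[
\|u(t)-\bu_p\|\leq r+\Lambda\int_0^T|\Kc(u(s))|\,ds\leq r+\Lambda T|a|+E .
\]
As $\Kc$ is $\kappa$-Lipschitz, \eqref{eq:gain} gives
$E\leq\kappa\Lambda T(r+\Lambda T|a|+E)\leq\frac1{10}(r+L|a|+E)$, so
\begin{equation}\label{eq:E}
E\leq\tfrac19(r+L|a|).
\end{equation}

\item \emph{Comparison with a solution without feedback.} Consider the solution with control
$u_l$ that equals $u$ at time $T-2\tau$. By Proposition~\ref{prop:relax} it is a stationary
shock at time $T$. Therefore
\begin{equation}\label{eq:R}
R(u(T))\leq\Lambda\int_{T-2\tau}^T|\Kc(u(t))|\,dt\leq2\Lambda\tau|a|+E .
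\end{equation}

\item \emph{Comparison with a travelling shock.} Let
\[
w(t,x):=\begin{cases}u_l-a&\text{if }x<p+\sigma t,\\ u_r&\text{if }x\geq p+\sigma t,\end{cases}
\qquad \sigma:=\frac{f(u_l-a)-m}{J-a}.
\]
Since $|a|\leq u_l/2\leq J/2$, we have $\frac\lambda2|a|\leq J|\sigma|\leq2\Lambda|a|$. By
Lemma~\ref{lem:feedback} and \eqref{eq:gain}, $\sigma$ has the sign of $\alpha-p$ and
$|\sigma|T\leq2\kappa\Lambda T|p-\alpha|\leq|p-\alpha|$. So the jump moves toward $\alpha$
without passing it, and it lies in $(0,L)$ for $0<t\leq T$. It is a downward jump with the
Rankine--Hugoniot speed. Hence $w$ is a solution on $[0,T]$ with control $u_l-a$.

We have $\|w(t)-\bu_{p+\sigma t}\|\leq L|a|$. Using this at $t=0$ and at $t=T$, we get
\[
\|u(T)-w(T)\|\leq r+L|a|+E,\qquad D(w(T))\leq L|a|+d-J|\sigma|T .
\]
Together with $d\leq D(u_0)+r$, this gives
\begin{equation}\label{eq:D}
D(u(T))\leq D(u_0)+2r+\Big(2L-\frac{\lambda T}2\Big)|a|+E .
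\end{equation}
\end{itemize}
Add three times \eqref{eq:R} to \eqref{eq:D}. Since $\lambda T/2=3L+6\Lambda\tau$, we obtain
with \eqref{eq:E}
\[
V(u(T))\leq V(u_0)-(r+L|a|)+4E\leq V(u_0)-\tfrac12(r+L|a|).
\]
Finally $\mu V(u_0)\leq4\mu r+\mu d\leq r+L|a|$, by \eqref{eq:gain} and
Lemma~\ref{lem:feedback}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness are given by Proposition~\ref{prop:wp}. The system is autonomous, so
Proposition~\ref{prop:lyapunov} yields $V(u(nT))\leq e^{-\mu n/2}V(u_0)$ for every integer
$n\geq0$. For $nT\leq t<(n+1)T$, apply \eqref{eq:gronwall} with $\tilde u=\bu_\alpha$ and use
\eqref{eq:gain}:
\[
D(u(t))\leq e^{1/10}D(u(nT))\leq4e^{1/10}e^{-\mu n/2}D(u_0)
\leq4e^{3/20}e^{-\mu t/(2T)}D(u_0).
\]
As $4e^{3/20}<5$, this is \eqref{eq:decay}. The uniform $\BV$ bound is deduced from
\eqref{eq:decay} in Lemma~\ref{lem:bv} below.
\end{proof}

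\appendix
\section{A uniform bound on the total variation}

\begin{lemm}\label{lem:bv}
The entropy solution $u$ of \eqref{eq:closed} belongs to $L^\infty([0,+\infty);\BV(0,L))$.
\end{lemm}
\begin{proof}
By \eqref{eq:max} and \eqref{eq:tv}, it suffices to show that the Lipschitz control
$u_l-\Kc(u(t))$ has finite variation on $[\tau,+\infty)$. By \eqref{eq:balance}, this holds if
$f(u(\cdot,y^-))-m$ is integrable on $[\tau,+\infty)$ for $y=\alpha\pm\delta$.

For $t\geq\tau$ we have $u\geq u_r$ by Proposition~\ref{prop:relax}, so
$\sgn(u-u_l)(f(u)-m)=|f(u)-m|$. Thus \eqref{eq:entropy} with $k=u_l$ reads
\[
\partial_t|u-u_l|+\partial_x|f(u)-m|\leq0 .
\]
The flux here equals $Q(u,u_l)+Q(u_l,u)$. At $x=0$ it is at most $\Lambda|\Kc(u(t))|$, by
\eqref{eq:influx} applied to $u$ and the constant solution $u_l$. Integrating over $0<x<y$ and
$t>\tau$, we find
\[
\int_\tau^{+\infty}|f(u(t,y^-))-m|\,dt\leq\|u(\tau)-u_l\|
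+\kappa\Lambda\int_\tau^{+\infty}\|u(t)-\bu_\alpha\|\,dt,
\]
which is finite by \eqref{eq:decay}.
\end{proof}

\end{document}
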